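\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tw}{\tilde{\omega}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Periodic patterns at a fluid-ferrofluid interface:\\ a short proof by reduction to a scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

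\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Groves and Horn that rolls, rectangles and hexagons bifurcate from the flat surface of a ferrofluid with a general magnetisation law. The magnetic field in both fluids is eliminated in one step by solving a convex transmission problem. What remains is a scalar equation for the interface in which the bifurcation parameter is an eigenvalue. An energy identity then gives the slope of each branch in closed form from the linear solution alone. It shows that hexagons bifurcate transcritically at all but finitely many depths, and that exceptional depths do occur.
\end{abstract}

\section{Introduction}

A layer of ferrofluid rests beneath a layer of non-magnetisable fluid in a vertical magnetic field. In dimensionless variables the two fluids fill
\[
\Omega=\{-d<y<\eta(x,z)\},\qquad \Omega'=\{\eta(x,z)<y<d\},\qquad d=1/\beta_0 .
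\]
The relative permeability of the ferrofluid is an analytic function $\mu:(0,\infty)\to[1,\infty)$ of the field strength, which is scaled to be $1$ beneath a flat interface. We write $\mu_1,\dot\mu_1,\ddot\mu_1,\dddot\mu_1$ for the values of $\mu$ and its derivatives at $1$, assume that $\nu:=\mu_1+\dot\mu_1>0$, and set $S_1=(\mu_1/\nu)^{1/2}$. The depth is fixed, and the dimensionless gravity $\gamma$ is the bifurcation parameter.

Three classes of interface are considered, each with a wavenumber $\omega$ and a basic mode $e_1$.
\begin{enumerate}
\item \emph{Rolls} are independent of $z$, even in $x$ and $2\pi/\omega$-periodic. Here $e_1=\cos\omega x$.
\item \emph{Rectangles} have periods $\frac{2\pi}{\omega}(1,0)$, $\frac{2\pi}{\omega}(0,1)$ and are invariant under rotation through $\pi/2$. Here $e_1=\cos\omega x+\cos\omega z$.
\item \emph{Hexagons} have periods $\frac{2\pi}{\omega}(1,-\frac1{\sqrt3})$, $\frac{2\pi}{\omega}(0,\frac2{\sqrt3})$ and are invariant under rotation through $\pi/3$. Here $e_1=\cos\omega x+\cos\frac\omega2(x+\sqrt3z)+\cos\frac\omega2(x-\sqrt3z)$.
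\end{enumerate}
In each case $\Gamma$ denotes the period torus (a circle for rolls). We write $H^t_\sym$ for the functions in the real Sobolev space $H^t(\Gamma)$ with the stated symmetry, and $\bar H^t_\sym$ for those which also have zero mean.

Cowley and Rosensweig \cite{CR} showed by a linear analysis that a sufficiently strong field destabilises the flat interface. For constant $\mu$, Gailitis \cite{Ga} compared the three patterns by expanding their energy, and Friedrichs and Engel \cite{FE} carried this calculation over to finite depth. Bifurcation theories were given by Twombly and Thomas \cite{TT}, who used flattening and Lyapunov-Schmidt reduction, and by Beyer \cite{Be}, who used the variational structure. General magnetisation laws were treated by Groves and Horn \cite{GH} (see also Horn \cite{Ho}), whose two main theorems we reprove here. Their argument constructs two Dirichlet-Neumann operators and two auxiliary operators, together with their Taylor series, and leads to a system of three equations. It then inverts a $3\times3$ matrix symbol, identifies the cokernel and verifies Fredholm and transversality conditions.

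None of these steps is needed if one uses the fact that $\eta$ alone determines the magnetic field. In Section \ref{sec:form} we obtain the field from a single fixed-point equation and so reduce the problem to
\begin{equation}\label{scalar}
\gamma\eta=\cR(\eta),
\end{equation}
where $\cR$ is analytic and independent of $\gamma$. Its linearisation is the scalar Fourier multiplier with symbol $r(|\bk|)$, where
\[
r(k)=\frac{\mu_1(\mu_1-1)^2k}{h(kd)}-k^2,\qquad h(t)=\mu_1\coth t+S_1\coth S_1t,
\]
and $r(0)=0$. As in \cite{GH} we assume that
\begin{equation}\label{onset}
0<\beta_0<\frac{\mu_1(\mu_1-1)^2}{\mu_1+1},
\end{equation}
so that in particular $\mu_1>1$. The function $r$ then has a unique maximiser (Lemma \ref{lem:r}), which we take as $\omega$. Put
\[
\gamma_0=r(\omega),\qquad \tw=\omega/\beta_0,\qquad
\mathbf v=\Big(1,\ -\frac{\mu_1(\mu_1-1)\coth\tw}{h(\tw)},\ \frac{(\mu_1-1)S_1\coth S_1\tw}{h(\tw)}\Big).
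\]
A solution is recorded as a pair $(\gamma,v)$ with $v=(\eta,\Phi',\Phi)$, where $\Phi'$ and $\Phi$ are the interface values of the perturbed magnetic potentials in the upper and lower fluid. We fix $s>5/2$ and work in
\[
X_\sym=H_\sym^{s+1/2}\times\bar H^s_\sym\times H^s_\sym .
\]
The following result is proved in Section \ref{sec:exist}.

\begin{theorem}\label{thm1}
For each of the three patterns there exist $\varepsilon>0$, an open neighbourhood $W$ of $(\gamma_0,0)$ in $\mathbb R\times X_\sym$ and analytic functions $\gamma:(-\varepsilon,\varepsilon)\to\mathbb R$, $w:(-\varepsilon,\varepsilon)\to X_\sym$ with $\gamma(0)=\gamma_0$, $w(0)=\mathbf v e_1$, such that the solutions $(\gamma,v)\in W$ with $v\neq0$ are exactly the pairs
\[
(\gamma(a),aw(a)),\qquad 0<|a|<\varepsilon .
\]
\end{theorem}

This is Theorem 1.1 of \cite{GH}. There $\mathbf v$ is normalised by its third component, which rescales $a$ by a positive constant. Write $\gamma(a)=\gamma_0+\gamma_1a+\gamma_2a^2+\cdots$. The bifurcation is \emph{transcritical} if $\gamma_1\ne0$. If $\gamma_1=0$ it is \emph{supercritical} for $\gamma_2>0$ and \emph{subcritical} for $\gamma_2<0$. These coefficients are studied in Section \ref{sec:branch}.

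\begin{theorem}\label{thm2}
Fix the magnetisation law $\mu$.
\begin{enumerate}
\item For hexagons the bifurcation is transcritical for all but finitely many values of $\beta_0$. If $\mu$ is constant, the only exception is given by $\tanh^2\tw=\frac12$.
\item For rolls and rectangles $\gamma_1=0$. The bifurcation is super- or subcritical according to the sign of $\gamma_2$, which is given by \eqref{coeffs} and is determined by $\mu$ and $\omega/\beta_0$.
\end{enumerate}
\end{theorem}

This is Theorem 1.2 of \cite{GH}, with part (i) made precise. That part is stated there without exceptions, although the supporting argument asserts only that $\gamma_1$ is non-zero in general. The exceptions cannot be removed (Remark \ref{rem:sharp}). We do not rederive the closed forms for $\gamma_2$ listed in \cite{GH} for special cases, which are not part of either theorem.

Several ingredients are borrowed. Regarding the magnetic energy as a function of the interface alone is the viewpoint of the energy method \cite{Ga,Be}. The variational principle for general $\mu$ and the flattening map appear in Groves, Lloyd and Stylianou \cite{GLS}, and flattening is combined with the analytic implicit-function theorem in \cite{GH}. Parini and Stylianou \cite{PS} exploit convexity with respect to a single potential for both fluids. Our treatment of \eqref{scalar} is the classical argument for bifurcation from a simple eigenvalue (cf.\ Crandall and Rabinowitz \cite{CRa}), and \eqref{hadamard} is an instance of Hadamard's variational formula. No result from these papers is assumed.

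\section{Mathematical formulation}\label{sec:form}

\subsection{The governing equations}

Let $\grad$ and $\dv$ act in $(x,y,z)$, and set $\nabla=(\partial_x,\partial_z)$, $\bj=(0,1,0)$, $\bN=(-\eta_x,1,-\eta_z)$ and $M(t)=\int_1^t\tau\mu(\tau)\,\mathrm d\tau$. All functions are horizontally periodic, and $\Sigma=\Gamma\times(-d,d)$. The magnetic potentials are $\psi=y+\phi$ in $\Omega$ and $\psi'=\mu_1y+\phi'$ in $\Omega'$. With $\mu$ evaluated at $|\grad\psi|$, the ferrohydrostatic problem \cite[Section 2]{GH} is
\begin{gather}
\dv(\mu\grad\psi)=0\ \text{ in }\Omega,\qquad \Delta\psi'=0\ \text{ in }\Omega',\qquad
\mu\psi_y|_{y=-d}=\psi'_y|_{y=d}=\mu_1,\label{field}\\
\psi=\psi',\qquad \mu\,\bN\cdot\grad\psi=\bN\cdot\grad\psi'\qquad\text{at }y=\eta,\label{trans}\\
\gamma\eta=\nabla\cdot\bigg(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\bigg)+P,\label{stress}
\end{gather}
in which the \emph{magnetic pressure} is
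\[
P=\Big(M(|\grad\psi|)-\mu\psi_y\,\bN\cdot\grad\psi-\tfrac12|\grad\psi'|^2+\psi'_y\,\bN\cdot\grad\psi'\Big)\Big|_{y=\eta}+\mu_1-\tfrac12\mu_1^2 .
\]

\subsection{The transmission problem}

We regard $\phi$ and $\phi'$ as one function $\phi$ on $\Sigma$, and write $\jump{\cdot}$ for the limit at the interface from below minus the limit from above. For $\bq=(q_1,q_2,q_3)$ define
\[
f(\bq)=\begin{cases}M(|\bj+\bq|)-\mu_1q_2&\text{in the lower fluid},\\ \frac12|\bq|^2&\text{in the upper fluid},\end{cases}
\qquad \bb(\bq)=\frac{\partial f}{\partial\bq}.
\]
Then $f=f_2+f_3+O(|\bq|^4)$ with $f_2=\frac12L\bq\cdot\bq$. In the upper fluid $L=I$ and $f_3=0$. In the lower fluid the expansion $|\bj+\bq|=1+q_2+\frac12(1-q_2)(q_1^2+q_3^2)+O(|\bq|^4)$ gives
\begin{equation}\label{taylor}
L=\operatorname{diag}(\mu_1,\nu,\mu_1),\qquad
f_3=\tfrac12\dot\mu_1q_2(q_1^2+q_3^2)+\tfrac16(2\dot\mu_1+\ddot\mu_1)q_2^3 .
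\end{equation}
Since $L$ is positive definite, we can fix $\delta\in(0,1)$ such that $f$ is strictly convex for $|\bq|<\delta$. We call $\phi$ \emph{admissible} if in each fluid it is of class $H^2$ and of class $C^1$ up to the boundary, and $|\grad\phi|<\delta$ in $\Omega$. A pair $(\gamma,(\eta,\Phi',\Phi))$ with $|\eta|<d$ is a \emph{solution} if $\Phi'$, $\Phi$ are the upper and lower interface values of an admissible $\phi$ satisfying \eqref{field}--\eqref{stress}.

The induction fields $\mu\grad\psi$ and $\grad\psi'$ are both given by $\mu_1\bj+\bb(\grad\phi)$. Integration by parts therefore shows that \eqref{field}, \eqref{trans} are equivalent to
\begin{equation}\label{weak}
\jump{\phi}=(\mu_1-1)\eta,\qquad \int_\Sigma\bb(\grad\phi)\cdot\grad\chi=0\quad\text{for all }\chi\in H^1(\Sigma).
\end{equation}
Let $B$ be the common value of $\bN\cdot\bb(\grad\phi)$ on the two sides of the interface. For test functions which are merely of class $H^1$ in each fluid one has
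\begin{equation}\label{green}
\int_\Sigma\bb(\grad\phi)\cdot\grad\chi=\int_\Gamma B\jump{\chi}.
\end{equation}
Both normal fluxes in $P$ equal $\mu_1+B$. Moreover $M(|\grad\psi|)-\frac12|\grad\psi'|^2=\jump f+\mu_1\jump{\phi_y}-\frac12\mu_1^2$ and $\psi_y-\psi_y'=\jump{\phi_y}+1-\mu_1$ at the interface, so that
\begin{equation}\label{pressure}
P=(\mu_1-1)B+\jump{f}-B\jump{\phi_y}.
\end{equation}

\begin{lemma}\label{lem:unique}
For given $\eta\in C^1(\Gamma)$ with $|\eta|<d$, any two admissible solutions of \eqref{weak} differ by a constant. Two admissible solutions of \eqref{field} with the same interface values are equal.
\end{lemma}

\begin{proof}
The difference $\chi=\phi-\tilde\phi$ has no jump in the first case and vanishes on the interface in the second. In both cases $\int_\Sigma(\bb(\grad\phi)-\bb(\grad\tilde\phi))\cdot\grad\chi=0$. By strict convexity the integrand is positive wherever $\grad\chi\neq0$, so $\chi$ is constant.
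\end{proof}

\subsection{Analyticity of the magnetic pressure}

Let $\Sigma_-=\Gamma\times(-d,0)$, $\Sigma_+=\Gamma\times(0,d)$ and $\cA^t=H^t(\Sigma_-)\times H^t(\Sigma_+)$. We use the following textbook facts \cite{Ta}. The spaces $H^t(\Sigma_\pm)$, $t\ge0$, form an interpolation scale. For $t>3/2$ they are Banach algebras with bounded traces in $H^{t-1/2}(\Gamma)$, and for $t>m+3/2$ they embed in $C^m(\overline{\Sigma}_\pm)$. The space $H^t(\Gamma)$ is a Banach algebra for $t>1$. A convergent power series in finitely many variables defines an analytic map near the origin of any such algebra.

We also use the analytic implicit-function theorem \cite[Chapter 4]{BT}: if an analytic map $F(p,u)$ between Banach spaces vanishes at a point where $\mathrm d_uF$ is an isomorphism, then its zeros near that point form the graph of an analytic function $u(p)$.

For $\bF\in L^2(\Sigma)^3$ the Lax-Milgram lemma gives $\varphi\in H^1(\Sigma)$, unique up to a constant, with
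\[
\int_\Sigma(L\grad\varphi-\bF)\cdot\grad\chi=0\quad\text{for all }\chi\in H^1(\Sigma),
\]
where $L$ takes its lower value in $\Sigma_-$ and its upper value in $\Sigma_+$. Set $\Pi\bF=\grad\varphi$.

\begin{lemma}\label{lem:Pi}
The operator $\Pi$ is bounded on $(\cA^t)^3$ for every $t\ge0$.
\end{lemma}

\begin{proof}
The case $t=0$ is part of the Lax-Milgram lemma. Suppose that the result holds for $t=n$ and let $\bF\in(\cA^{n+1})^3$. Since $\Pi$ commutes with horizontal translations, $\partial_x\grad\varphi=\Pi\partial_x\bF$ and $\partial_z\grad\varphi=\Pi\partial_z\bF$. This bounds every second derivative of $\varphi$ in $\cA^n$ except $\varphi_{yy}$, which is then bounded by the equation $\dv(L\grad\varphi)=\dv\bF$ in $\Sigma_\pm$. The result follows for integer $t$ by induction and for all $t$ by interpolation.
\end{proof}

\begin{theorem}\label{thm:field}
For each $\eta$ near the origin in $H^{s+1/2}(\Gamma)$, problem \eqref{weak} has exactly one admissible solution for which $\Phi'$ has zero mean. The functions $\Phi',\Phi\in H^s(\Gamma)$ and $P\in H^{s-1}(\Gamma)$ depend analytically on $\eta$ and vanish at $\eta=0$.
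\end{theorem}

\begin{proof}
Substitute $y=\tilde y+\theta$, where $\theta=(1-\beta_0|\tilde y|)\eta$. For small $\eta$ this is a bi-Lipschitz map of $\Sigma$ onto itself which takes $\Sigma_\pm$ to the two fluid domains. Its Jacobian matrix is $J=I+\bj\otimes\grad\theta$. Write $u(x,\tilde y,z)=\phi(x,y,z)$, and let $\bp$ be the gradient of $u$ in $\Sigma_\pm$. Then $\grad\phi=J^{-\mathrm T}\bp$, and the integral identity in \eqref{weak} becomes
\[
\int_\Sigma\big(L\bp+\mathcal N(\eta,\bp)\big)\cdot\grad\chi=0,\qquad
\mathcal N(\eta,\bp):=(\det J)J^{-1}\bb(J^{-\mathrm T}\bp)-L\bp .
\]
In each strip $\mathcal N$ is a convergent power series in $(\grad\theta,\bp)$ without constant or linear terms. It is therefore an analytic map $H^{s+1/2}(\Gamma)\times(\cA^{s-1/2})^3\to(\cA^{s-1/2})^3$ near the origin, where it vanishes together with its derivative.

Let $u_0$ equal $(\mu_1-1)\eta$ in $\Sigma_-$ and $0$ in $\Sigma_+$, and let $\bp_0$ be its gradient in $\Sigma_\pm$. The jump condition says that $u-u_0\in H^1(\Sigma)$. Hence \eqref{weak} is equivalent to
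\begin{equation}\label{fixed}
\bp=\bp_0-\Pi\big(L\bp_0+\mathcal N(\eta,\bp)\big).
\end{equation}
The right-hand side is analytic by Lemma \ref{lem:Pi}, and its derivative with respect to $\bp$ vanishes at the origin. The implicit-function theorem yields an analytic solution $\bp(\eta)\in(\cA^{s-1/2})^3$ with $\bp(0)=0$.

Fixing the mean of $\Phi'$ gives $u\in\cA^{s+1/2}$, analytic in $\eta$. Since $s+\frac12>3$, the corresponding $\phi$ is admissible for small $\eta$, and it is unique by Lemma \ref{lem:unique}. The traces of $u$ lie in $H^s(\Gamma)$. Those of $J^{-\mathrm T}\bp$ lie in the algebra $H^{s-1}(\Gamma)$, and \eqref{pressure} expresses $P$ as an analytic function of them and of $\nabla\eta$.
\end{proof}

Define $\cR(\eta)$ to be the right-hand side of \eqref{stress}. By Lemma \ref{lem:unique}, the maps $\Phi'(\eta)$, $\Phi(\eta)$ and $\cR(\eta)$ commute with the rotations defining the patterns. Thus $\cR:H_\sym^{s+1/2}\to H_\sym^{s-3/2}$ is analytic near the origin. For small $\eta$, the solutions in $\mathbb R\times X_\sym$ are exactly the pairs $(\gamma,(\eta,\Phi'(\eta),\Phi(\eta)))$ satisfying \eqref{scalar}.

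\begin{remark}
In \cite{GH} a solution is a zero of an operator $\mathcal G(\gamma,v)$. This operator is formed by solving \eqref{field} for small potentials with interface values $\Phi',\Phi$ and inserting them into \eqref{trans}, \eqref{stress}. Those potentials are admissible for small $v$, so by Lemma \ref{lem:unique} the two notions of solution agree near $v=0$. Their existence is needed only to give $\mathcal G$ a meaning. It too follows from the proof above, on taking test functions which vanish on the interface and choosing $u_0\in\cA^{s+1/2}$ as a bounded linear extension of $(\Phi',\Phi)$.
\end{remark}

\section{Existence theory}\label{sec:exist}

Linearising \eqref{fixed} removes $\mathcal N$ and leaves the flat problem
\[
\dv(L\grad u)=0\ \text{ in }\Sigma_\pm,\qquad u_y|_{y=\pm d}=0,\qquad
\nu u_y|_{y=0^-}=u_y|_{y=0^+},\qquad \jump u=(\mu_1-1)\eta .
\]
For constant $\eta$ the solution has zero gradient. For $\eta=\mathrm e^{\mathrm i\bk\cdot(x,z)}$ with $k=|\bk|>0$ it is $u=g_k(y)\eta$, where
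\begin{equation}\label{mode}
g_k(y)=b_k\frac{\cosh S_1k(y+d)}{\nu S_1k\sinh S_1kd}\quad(y<0),\qquad
g_k(y)=-b_k\frac{\cosh k(y-d)}{k\sinh kd}\quad(y>0).
\end{equation}
Here $b_k\eta$ is the linear part of $B$, and the jump condition gives $b_k=\mu_1(\mu_1-1)k/h(kd)$. The last two terms of \eqref{pressure} are at least quadratic. Hence $\mathrm d\cR[0]$ is the multiplier $r(|D|)$ with symbol $(\mu_1-1)b_k-k^2=r(k)$. Note also that $(1,g_\omega(0^+),g_\omega(0^-))=\mathbf v$.

\begin{lemma}\label{lem:r}
For $\mu_1>1$ the function $r$ is strictly concave in $k^2$. If \eqref{onset} holds, then it has a unique maximiser $\omega>0$, and $r(\omega)>0$.
\end{lemma}

\begin{proof}
Among piecewise $H^1$ functions $g$ with $\jump g=\mu_1-1$, the function $g_k$ minimises
\[
\int_{-d}^0(\nu g_y^2+\mu_1k^2g^2)\,\mathrm dy+\int_0^d(g_y^2+k^2g^2)\,\mathrm dy,
\]
since it solves the Euler-Lagrange equations of this convex functional. Integrating by parts shows that the minimum is $(\mu_1-1)b_k$. As a minimum of affine functions of $k^2$, this quantity is concave in $k^2$. It is analytic and grows linearly in $k$, so it is strictly concave in $k^2$, and the same is true of $r$. Finally, $r(k)/k^2$ tends to $-1$ as $k\to\infty$ and to $\mu_1(\mu_1-1)^2/((\mu_1+1)\beta_0)-1$ as $k\to0$. The latter limit is positive precisely when \eqref{onset} holds.
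\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The symmetry group of each pattern permutes the wave vectors of length $\omega$ transitively. Every symmetric function therefore splits as $\eta=ae_1+\xi$, where $\xi=Q\eta$ and $Q$ deletes the Fourier modes with $|\bk|=\omega$. On the remaining modes, including $\bk=\mathbf 0$, the symbol $\gamma_0-r(|\bk|)$ is positive by Lemma \ref{lem:r}. It is asymptotic to $|\bk|^2$, and hence comparable to $1+|\bk|^2$. Consequently
\[
\gamma_0-r(|D|):QH_\sym^{s+1/2}\to QH^{s-3/2}_\sym
\]
is an isomorphism. Equation \eqref{scalar} splits into
\begin{equation}\label{split}
\gamma\xi=Q\cR(ae_1+\xi),\qquad
(\gamma-\gamma_0)a\int_\Gamma e_1^2=\int_\Gamma\big(\cR(\eta)-r(|D|)\eta\big)e_1 .
\end{equation}
By the implicit-function theorem, the first equation has a unique small solution $\xi(\gamma,a)$ for $(\gamma,a)$ near $(\gamma_0,0)$. This solution is analytic, and it is $O(a^2)$ because $\cR(0)=0$ and $Qr(|D|)e_1=0$. The right-hand side of the second equation is then also analytic and $O(a^2)$.

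If $a=0$, then $\eta=0$ and $v=0$. If $a\neq0$, division by $a$ turns the second equation into $\gamma-\gamma_0=a\,n(\gamma,a)$ with $n$ analytic. The implicit-function theorem gives a unique solution $\gamma(a)$ near $\gamma_0$ for $|a|<\varepsilon$, and it is analytic.

Let $W$ be the set of $(\gamma,v)$ for which $|a|<\varepsilon$ and $\gamma$, $\xi$ lie in the neighbourhoods of uniqueness just obtained. Put $\eta_a=ae_1+\xi(\gamma(a),a)$ and $w(a)=a^{-1}(\eta_a,\Phi'(\eta_a),\Phi(\eta_a))$. By Theorem \ref{thm:field} and \eqref{mode}, $w$ extends analytically to $a=0$ with $w(0)=\mathbf ve_1$.
\end{proof}

\section{The direction of the branches}\label{sec:branch}

Let $\cR_2$ and $\cR_3$ be the symmetric bilinear and trilinear terms in the Taylor series of $\cR$. Comparing powers of $a$ in \eqref{split} gives $\xi=a^2\xi_2+O(a^3)$ with $\xi_2=(\gamma_0-r(|D|))^{-1}Q\cR_2(e_1,e_1)$, and
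\begin{equation}\label{coeffs}
\gamma_1\int_\Gamma e_1^2=\int_\Gamma\cR_2(e_1,e_1)e_1,\qquad
\gamma_2\int_\Gamma e_1^2=\int_\Gamma\big(2\cR_2(e_1,\xi_2)+\cR_3(e_1,e_1,e_1)\big)e_1 .
\end{equation}
The first of these integrals can be evaluated without computing $\cR_2$.

\begin{lemma}\label{lem:g1}
One has $\gamma_1=b_\omega^2K(\tw)\int_\Gamma e_1^3\big/\int_\Gamma e_1^2$, where, with $c=\cosh S_1\tw$,
\begin{align*}
K(\tw)&=\frac34\Big(2-\coth^2\tw-\frac{2-\coth^2S_1\tw}{\nu}\Big)\\
&\quad+\frac{\mu_1(\mu_1-1)}{h(\tw)(\nu S_1\sinh S_1\tw)^3}
\Big(\frac{\dot\mu_1}{4}(c^3-1)+\frac{S_1^2(2\dot\mu_1+\ddot\mu_1)}{6}(c^3-3c+2)\Big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\phi$ solve \eqref{weak} with $\eta=ae_1$, and consider the energy
\[
E(a)=\int_\Sigma f(\grad\phi)=E_2a^2+E_3a^3+E_4a^4+\cdots .
\]
Theorem \ref{thm:field} applies for arbitrarily large $s$. Thus, for small $a$, the energy is analytic and $\phi$ is a $C^2$ function of $(a,x,y,z)$ up to the boundary of each fluid. Differentiating the jump condition gives $\jump{\phi_a}=(\mu_1-1-\jump{\phi_y})e_1$. By \eqref{green} and \eqref{pressure},
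\begin{equation}\label{hadamard}
\dot E(a)=\int_\Sigma\bb\cdot\grad\phi_a+\int_\Gamma\jump fe_1
=\int_\Gamma\big(B\jump{\phi_a}+\jump fe_1\big)=\int_\Gamma Pe_1 .
\end{equation}
The curvature term in $\cR$ is odd in $\eta$, so \eqref{coeffs} gives $\gamma_1\int_\Gamma e_1^2=3E_3$.

Taking $\chi=\phi$ in \eqref{green} shows that $(\mu_1-1)\int_\Gamma B\eta=\int_\Sigma\bb\cdot\grad\phi$. Together with \eqref{pressure} and \eqref{hadamard}, this yields
\begin{equation}\label{virial}
a\dot E-2E=\int_\Sigma(\bb\cdot\grad\phi-2f)+\int_\Gamma\eta\big(\jump f-B\jump{\phi_y}\big).
\end{equation}
The left-hand side is $E_3a^3+O(a^4)$. Since $\bb\cdot\bq-2f=f_3+O(|\bq|^4)$, both integrands on the right are at least cubic. Only the linear solution $u_1=g(y)e_1$, where $g=g_\omega$, therefore contributes at this order:
\[
E_3=\int_{\Sigma_-}f_3(\grad u_1)+\int_\Gamma e_1\jump{f_2(\grad u_1)-b_\omega e_1u_{1y}} .
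\]
From $\nabla^2e_1=-\omega^2e_1$ we have $\int_\Gamma e_1|\nabla e_1|^2=\frac12\omega^2\int_\Gamma e_1^3$. By \eqref{taylor} and \eqref{mode}, $E_3$ is thus $\int_\Gamma e_1^3$ multiplied by
\[
\int_{-d}^0\Big(\frac{\dot\mu_1\omega^2}{4}g^2g_y+\frac{2\dot\mu_1+\ddot\mu_1}{6}g_y^3\Big)\mathrm dy
+\frac{b_\omega^2}{4\nu}(\coth^2S_1\tw-2)-\frac{b_\omega^2}{4}(\coth^2\tw-2).
\]
With $A=b_\omega/(\nu S_1\omega\sinh S_1\tw)$, the remaining integrals are
\[
\int_{-d}^0g^2g_y\,\mathrm dy=\tfrac13A^3(c^3-1),\qquad
\int_{-d}^0g_y^3\,\mathrm dy=\tfrac13A^3S_1^2\omega^2(c^3-3c+2).
\]
The result follows because $b_\omega/\omega=\mu_1(\mu_1-1)/h(\tw)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The condition $\dot r(\omega)=0$ reads
\begin{equation}\label{beta}
\beta_0=\mu_1(\mu_1-1)^2\,\frac{h(\tw)-\tw\dot h(\tw)}{2\tw h(\tw)^2}.
\end{equation}
Hence $\mu$ and $\tw$ determine $\beta_0$ and $\omega$, and with them $\cR$ and the coefficients \eqref{coeffs}. For rolls and rectangles $\int_\Gamma e_1^3=0$, so $\gamma_1=0$. This proves (ii).

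For hexagons $e_1^2$ and $e_1^3$ both have mean $\frac32$, so $\gamma_1=b_\omega^2K(\tw)$. As $\tw\to0$,
\[
K(\tw)=-\tfrac34(1-\mu_1^{-1})\tw^{-2}+O(1),
\]
so $K$ does not vanish identically. Clearing denominators turns $K$ into a finite sum of real exponentials in $\tw$, and a non-zero sum of this kind has finitely many real zeros by Rolle's theorem. By \eqref{beta} these give finitely many values of $\beta_0$. For constant $\mu$ the formula reduces to $K=\frac34(1-\mu^{-1})(2-\coth^2\tw)$. This proves (i).
\end{proof}

\begin{remark}\label{rem:sharp}
The exceptional depths do occur, and the hexagonal branch can then be one-sided. First, every $\tw>0$ is attained. Indeed, \eqref{beta} defines a positive $\beta_0$ because $\dot h<0$. The corresponding $r$ has a critical point at $\beta_0\tw$, and its strict concavity in $k^2$ forces \eqref{onset}.

Next, $\dddot\mu_1$ first enters $f$ through the term $\frac1{24}\dddot\mu_1q_2^4$. It therefore affects neither $\cR_2$ nor the linear and quadratic terms of $\bp(\eta)$. Comparing coefficients of $a^4$ in \eqref{virial} shows that its contribution to $E_4$ is $\frac1{24}\dddot\mu_1\int_{\Sigma_-}u_{1y}^4$. By \eqref{hadamard} and \eqref{coeffs}, for each of the three patterns
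\[
\gamma_2\int_\Gamma e_1^2=\frac{\dddot\mu_1}{6}\int_{\Sigma_-}u_{1y}^4+\text{terms depending only on }\mu_1,\dot\mu_1,\ddot\mu_1,\tw .
\]
In particular, $\gamma_2$ can have either sign. Now take $\mu(t)=1+\exp(\lambda(t-1)^3)$ and $\tanh^2\tw=\frac12$. Then $\gamma_1=0$, while $\gamma_2\neq0$ for all but one value of $\lambda$, so the hexagonal branch lies on one side of $\gamma_0$.
\end{remark}

\end{document}
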